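\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\newenvironment{exmp}{\medskip\noindent{\bf Example:} }{\medskip}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\genera}{\stackrel{\star}{\Rightarrow}}
\newcommand{\symb}{\mbox{\rm Symb}}
\newcommand{\wt}[1]{\|#1\|}

\begin{document}
\title{Tight Bounds on the Size of Finite-Turn Pushdown Automata\\ for Bounded Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of converting context-free grammars for bounded languages into finite-turn pushdown automata (PDAs) is determined. It is known that a grammar of size $s$ generating a subset of $w_1^*\ldots w_m^*$ has an equivalent $(m-1)$-turn PDA of size $2^{O(s)}$, where the constant in the exponent depends on $m$ and on the words $w_i$. We prove that size $O(2^{s/6})$ suffices for all $m\geq 2$ and all words, with an absolute constant. Furthermore, size $\Omega(2^{s/6})$ is necessary, whatever finite number of turns is allowed. For $m=1$ the target is a nondeterministic finite automaton, and the cost is $\Theta(2^{s/3})$. Grammars in Chomsky normal form with $h$ variables are also studied. For letter-bounded languages and $m\geq 2$, the cost is shown to lie between $\Omega(2^{h/2})$ and $O(h2^{h/2})$. For $m=1$ it is exactly $2^h$. The latter is also the exact state cost of Parikh's theorem, for which the previous upper bound was $\binom{2h+1}{h}$.
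\end{abstract}

\section{Introduction}

A pushdown automaton (PDA) makes a \emph{turn} when it stops pushing and starts popping. Ginsburg and Spanier~\cite{gs} showed that PDAs with a bounded number of turns characterize the ultralinear languages. Such a bound can be very expensive in terms of size: no recursive function limits the growth caused by replacing a PDA for an ultralinear language with a finite-turn one~\cite{malcher}.

The situation is different for \emph{bounded} languages, i.e., subsets of $w_1^*\ldots w_m^*$ for some words $w_1,\ldots,w_m$. Malcher and Pighizzini~\cite{mp} proved that a context-free grammar of size $s$ generating such a language has an equivalent $(m-1)$-turn PDA of size $2^{O(s)}$. They also proved that $m-1$ turns can be necessary, and they gave an exponential lower bound on the size. Their two bounds are, however, far apart. In the letter-bounded case, where the $w_i$ are distinct letters, their automaton keeps $m-1$ exponentially large counters in its finite control, so the exponent grows with $m$. In the word-bounded case it also grows with the lengths of the words. The exponent in their lower bound, on the other hand, decreases as more turns are allowed. Later, Ibarra and Ravikumar~\cite{ir} gave a simpler proof that $m-1$ turns suffice, and Pighizzini~\cite{p26} showed how to decide whether a given PDA accepts a bounded language in $k$ turns. We are not aware of any improvement of the size bounds for $m\geq2$.

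A gap remains even in the unary case. For unary grammars in Chomsky normal form with $h$ variables, Pighizzini, Shallit, and Wang~\cite{psw} proved that $2^{2h-1}+1$ states are sufficient for an equivalent nondeterministic finite automaton (NFA), and that $2^{h-1}+1$ can be necessary. Esparza, Ganty, Kiefer, and Luttenberger~\cite{egkl} obtained, over any alphabet, an NFA with $\binom{2h+1}{h}$ states having the same Parikh image as the grammar. It is therefore natural to ask what the right exponents are, and whether they depend on the words $w_1,\ldots,w_m$ at all.

Our main result is that, for $m\geq 2$, the cost of converting a grammar of size $s$ for a subset of $w_1^*\ldots w_m^*$ into an $(m-1)$-turn PDA is
\[
\Theta(2^{s/6}).
\]
The sizes of grammars and of PDAs are measured exactly as in~\cite{mp}, and the hidden constants depend neither on $m$, nor on the words, nor on the alphabet. For $m=1$, the cost of obtaining an NFA is $\Theta(2^{s/3})$.

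In Section~\ref{sec:split} we show how a PDA can divide the work of a finite automaton between a push phase and a pop phase without making additional turns. This is applied in Section~\ref{sec:cnf} to grammars in Chomsky normal form. There, we first construct a Parikh equivalent NFA with $2^h$ states and then, for letter-bounded languages, an $(m-1)$-turn PDA of size $O(h2^{h/2})$. Section~\ref{sec:wb} treats arbitrary grammars and word-bounded languages and contains the main upper bound. In Section~\ref{sec:lower} we prove that this bound is optimal for every finite number of turns, and that the bound $2^h$ cannot be lowered by a single state. The bound $O(h2^{h/2})$ is shown to be optimal only up to the factor $h$.

Several of our tools have a history. One-turn computations have long been viewed as the work of finite-state devices on two tapes~\cite{rosenberg}; see~\cite{im} for more turns. Using multisets of variables as states, moving pumps between subtrees, and arranging trees in levels are ideas from~\cite{egkl}. The treatment of non-self-embedding variables by left-linear and right-linear components follows~\cite{agv,pp}. Finite unary sets were encoded through the digits of their elements in~\cite{dps}.

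\section{Preliminaries and Definitions}

We write $\#S$ for the cardinality of a set $S$, $\epsilon$ for the empty word, $|x|$ for the length of a word $x$, and $u^\omega$ for the infinite word $uuu\cdots$. The \emph{Parikh image} of a word is the vector of its letter counts. Two languages are \emph{Parikh equivalent} if their words have the same set of Parikh images. An NFA has one initial state and may have $\epsilon$-moves, which can be removed without adding states. \emph{All constants hidden in the $O$-notation are absolute.}

The \emph{size} of a context-free grammar (CFG) $G=(V,\Sigma,P,S)$ is
\[
\symb(G)=\sum_{(A\rightarrow\alpha)\in P}(2+|\alpha|).
\]
Unit productions and $\epsilon$-productions are allowed. In \emph{Chomsky normal form}, only productions $A\rightarrow BC$ and $A\rightarrow a$ occur. By $L(A)$ we denote the set of terminal words derivable from $A$. When building a PDA, we assume that $L(G)\neq\emptyset$ and that useless variables have been deleted. A \emph{tree} is a parse tree with any variable at its root and a terminal word as its yield. It is \emph{simple} if no variable occurs twice on a path from the root to a leaf.

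The \emph{graph} of $G$ has the vertex set $V\cup\Sigma$ and one edge from $A$ to $X$ for each occurrence of $X$ on the right-hand side of a production of $A$. Paths are sequences of edges, so parallel edges give different paths. A path is \emph{simple} if it repeats no vertex. A \emph{component} is a strongly connected component. A variable $A$ is \emph{recursive} if it lies on a cycle, and \emph{self-embedding} if $A\genera xAy$ for some $x,y\in\Sigma^+$. Either all variables of a component are self-embedding or none is.

We use PDAs in the normal form of~\cite{mp}. A move either pushes one symbol, or pops one symbol, or leaves the stack unchanged, and only moves of the last kind may read an input letter. The bottom symbol $Z_0$ is never pushed or popped. A word is accepted if it can be read completely, ending in a final state with $Z_0$ alone on the stack. The \emph{size} of a PDA with state set $Q$ and stack alphabet $\Gamma$ is $\#Q\cdot\#\Gamma$.

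A \emph{turn} is a push such that the next stack operation is a pop. A PDA is \emph{$k$-turn} if each accepted word has an accepting computation with at most $k$ turns, and \emph{finite-turn} if it is $k$-turn for some $k$. Our lower bounds hold under this definition. The PDAs we construct respect their bound on the turns in all accepting computations.

\section{From Pairs of Finite Automata to Finite-Turn PDAs}
\label{sec:split}

A PDA sees a string twice when it pushes it and later pops it. The two inspections can be made by different finite automata, and the PDA pays only for the sum of their sizes. In this section we make this observation precise.

Let $\Delta$ be an alphabet disjoint from $\Sigma$, whose words are called \emph{messages}. Consider an NFA over $\Sigma\cup\Delta$, the \emph{reader}, and an NFA over $\Delta$, the \emph{checker}. This pair defines the language of all projections to $\Sigma$ of those words which are accepted by the reader and whose projection to $\Delta$ is accepted by the checker. A \emph{splitting of size $t$} of $K\subseteq\Sigma^*$ is a pair defining $K$ in which $\Delta=\set{0,1}$ and each automaton has at most $t$ states.

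\begin{exmp}
Every NFA for $(a^{t^2})^+$ has at least $t^2$ states. A reader for $(a^t0)^+$ and a checker for $(0^t)^+$ form a splitting of this language of size $O(t)$.
\end{exmp}

\begin{lem}\label{lem:closure}
\begin{enumerate}
\item If $K$ is defined by a pair of automata with at most $t$ states each and $r$ message letters, then $K$ has a splitting of size $rt$.
\item If $K_1,\ldots,K_r$ have splittings of sizes $t_1,\ldots,t_r$, then their union and their product have splittings of size $O(t_1+\ldots+t_r)$.
\end{enumerate}
\end{lem}

\begin{pf}
For (1), encode the $j$th message letter as $0^{j-1}1$ and let both automata count the zeros. For the union, let both automata select their $i$th member by a message prefix $0^{i-1}1$. For the product, connect consecutive readers, and likewise consecutive checkers, by a third message letter, and apply~(1).
\end{pf}

A \emph{frame} is a grammar whose productions have the form
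\[
A\rightarrow K_0B_1K_1\cdots B_jK_j\qquad(j\geq0),
\]
where the $B_i$ are variables and the $K_i$ are languages. At each application of a production, every $K_i$ is replaced by any one of its words. We speak of a \emph{$k$-frame} if each complete derivation from the start symbol applies productions with $j=0$ at most $k$ times.

\begin{lem}\label{lem:frame}
Consider a $k$-frame whose productions contain $n$ occurrences of languages in total, each having a splitting of size $t$. Then the generated language is accepted by a $k$-turn PDA with $O(nt+n^2)$ states and four stack symbols.
\end{lem}

\begin{pf}
The stack alphabet is $\set{Z_0,0,1,\$}$. We number the occurrences of variables on right-hand sides. To execute a production $A\rightarrow K_0B_1K_1\cdots B_jK_j$, the PDA proceeds as follows.
\begin{enumerate}
\item It pushes $\$$ and simulates the reader of $K_0$. Letters of $\Sigma$ are read from the input, and message letters are pushed.
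\item For $i=1,\ldots,j$:
\begin{enumerate}
\item It pushes $\$$ and simulates the checker of $K_i$ backwards, from a final state to the initial one, pushing the message letters.
\item It pushes $\$$ and then $0^r$, where $r$ is the number of this occurrence of $B_i$, and it starts executing some production of $B_i$.
\item When control returns, it simulates the reader of $K_i$. Letters of $\Sigma$ are read from the input, and message letters are popped. Then it pops $\$$.
\end{enumerate}
\item It simulates the checker of $K_0$ backwards, popping the message letters, and then it pops $\$$.
\item It enters a return routine shared by all productions. This routine pops and counts zeros, pops $\$$, and continues with step 2(c) of the occurrence so identified.
\end{enumerate}
The computation starts with a production of the start symbol. The only final state is the first state of the return routine. In this state the stack consists of $Z_0$ alone precisely when the outermost production has been completed.

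For each use of a language $K_i$, the reader and the checker process the same message, and the readers are simulated in left-to-right order. Hence the PDA accepts the language of the frame. The simulations need $O(nt)$ states, and the return addresses need $O(n^2)$.

The stack operations made for a production begin with a push and end with a pop. If $j=0$, they contain exactly one turn. If $j>0$, then there are only pushes before the execution for $B_1$, only pops after the execution for $B_j$, and pops followed by pushes between two consecutive executions. So every turn lies inside the execution for some $B_i$. It follows that an accepting computation makes at most $k$ turns.
\end{pf}

\section{Grammars in Chomsky Normal Form}
\label{sec:cnf}

In this section $G$ is a grammar in Chomsky normal form with $h$ variables. We begin with Parikh equivalence, where no boundedness is needed. The automaton of~\cite{egkl} stores the multiset of the variables that are still to be expanded. We show that the expansions can be scheduled so that a \emph{set} is enough.

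Let $M$ be a multiset of variables and $x$ a multiset of productions. We call $(M,x)$ \emph{feasible} if there is a forest of trees whose roots form $M$ and whose productions form $x$. We use the following theorem of Esparza~\cite{esparza}, specialized to derivations that leave no variable. The pair $(M,x)$ is feasible if and only if
\begin{itemize}
\item[(i)] for each variable $A$, the number of productions in $x$ with left-hand side $A$ equals the number of occurrences of $A$ in $M$ and in the right-hand sides of $x$, and
\item[(ii)] each left-hand side of $x$ is reachable from an element of $M$ in the graph formed by the productions in $x$.
\end{itemize}
It has the following consequence.
\begin{itemize}
\item[$(*)$] Let $(M,x)$ be feasible, let $A\in M$, and let $p$ be a production of $A$ in $x$. Suppose that $A$ is reachable from an element of $M-A$ in the graph of $x$, as is the case if $A$ occurs twice in $M$. Then replacing $A$ by the variables on the right-hand side of $p$, and $x$ by $x-p$, gives a feasible pair.
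\end{itemize}
Indeed, (i) is clearly preserved. A simple path from $M-A$ to $A$ uses no edge of $p$, so $A$ remains reachable, and the endpoints of the edges of $p$ have become roots. Thus (ii) is preserved too.

We now define a finite machine with configurations $(M,r)$, where $M\subseteq V$ and $r\in V\cup\set{\bot}$ is the content of a \emph{register}. Its moves are:
\begin{enumerate}
\item from $(M\cup\set{A},\bot)$ to $(M,A)$ (\emph{load}) and back (\emph{store}), for $A\notin M$;
\item from $(M,A)$ to $(M\cup\set{B},C)$, for a production $A\rightarrow BC$ with $B\notin M$;
\item from $(M,A)$ to $(M,\bot)$ while reading $a$, for a production $A\rightarrow a$.
\end{enumerate}

\begin{lem}\label{lem:register}
For each variable $A$, the language read by the machine from $(\set{A},\bot)$ to $(\emptyset,\bot)$ is Parikh equivalent to $L(A)$.
\end{lem}

\begin{pf}
At every moment, the letters read so far, the elements of $M$, and the variable in the register form a permutation of a string derivable from $A$. This gives one inclusion.

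For the other one, let $(M,x)$ be feasible, where $M$ is a nonempty set. We show that, from $(M,\bot)$, the machine can apply a nonempty part $x'$ of $x$ and reach some $(M',\bot)$ such that $(M',x-x')$ is feasible. The claim then follows by induction on the size of $x$.

Fix a forest for $(M,x)$. For each variable $B$ occurring in it, choose a smallest subtree with root $B$. Let $\rho(B)$ be its number of nodes and $\sigma(B)$ the production at its root. The variables on the right-hand side of $\sigma(B)$ have smaller values of $\rho$ than $B$.

In the graph of $x$, choose a component $\mathcal C$ which meets $M$ and from which no other component meeting $M$ is reachable. Let $E\in M\cap\mathcal C$ have the least value of $\rho$. We select a production $p$ of $E$ and a set $D$ of variables.
\begin{itemize}
\item If $M\cap\mathcal C=\set{E}$, then $p$ is the production applied at the root $E$ of the forest, and $D$ consists of all variables reachable from $E$.
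\item Otherwise $p=\sigma(E)$, and $D$ consists of the variables $B$ which are reachable from $E$ and satisfy $\rho(B)<\rho(E)$.
\end{itemize}
Applying $p$ preserves feasibility, trivially in the first case and by $(*)$ in the second. In both cases $D$ is disjoint from $M\setminus\set{E}$, and it contains the variables on the right-hand sides of $p$ and of all $\sigma(B)$ with $B\in D$.

The machine loads $E$ and applies $p$. If the right-hand side is a letter, we are done. If it is $BC$ with $B\neq C$, the machine stores $C$, and we are done. If it is $BB$, then one copy of $B$ is in the set and the other is in the register. The machine then applies $\sigma(B)$, which preserves feasibility by $(*)$, and repeats the same case distinction.

The variables $B$ met in this way have strictly decreasing values of $\rho$, so the process ends. For the same reason, the variables inserted into the set are distinct elements of $D$, so all moves are legal. It remains to see that each $\sigma(B)$ is still present in $x$ when it is needed. These productions are distinct from each other. One of them could equal $p$ only if $p=\sigma(E)$, but then all the variables $B$ satisfy $\rho(B)<\rho(E)$ and differ from $E$.
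\end{pf}

\begin{thm}\label{thm:parikh}
Each CFG in Chomsky normal form with $h$ variables has a Parikh equivalent NFA with at most $2^h$ states. In the unary case this NFA is equivalent to the grammar.
\end{thm}

\begin{pf}
Between two consecutive configurations with an empty register, the machine reads at most one letter. Take these $2^h$ configurations as states and the computations between them as transitions.
\end{pf}

Next, we distribute the set $M$ between a reader and a checker.

\begin{lem}\label{lem:unary}
If $G$ is unary and $W\subseteq V$, then $\bigcup_{A\in W}L(A)$ has a splitting of size $O(h2^{h/2})$.
\end{lem}

\begin{pf}
Divide $V$ into two parts with at most $\lceil h/2\rceil$ elements. Each of the two automata stores the intersection of $M$ with one part. At any time one of them owns the register, and the other is idle. The owner may simulate every move that tests and changes only its own part of $M$, except that moves reading a letter are reserved for the reader.

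The owner may also hand the register over. To this end its $h+1$ values are numbered, and the $i$th value is transmitted by the message $10^i1$. During this message the old owner counts down and the new owner counts up.

Initially $M$ is empty, and the reader owns the register and puts some $A\in W$ in it. At the end, $M$ must be empty and the reader must own the empty register. Pairs of accepting runs with the same message describe exactly the computations from some $(\emptyset,A)$, $A\in W$, to $(\emptyset,\bot)$. So Lemma~\ref{lem:register} applies. A state consists of a subset of one part, a number not exceeding $h$, and one of a constant number of modes.
\end{pf}

\begin{thm}\label{thm:cnf}
Let $a_1,\ldots,a_m$ be distinct letters, $m\geq2$. Each CFG in Chomsky normal form with $h$ variables generating a subset of $a_1^*\ldots a_m^*$ has an equivalent $(m-1)$-turn PDA with $O(h2^{h/2})$ states and four stack symbols.
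\end{thm}

\begin{pf}
Let $V_i=\set{A\in V\mid L(A)\subseteq a_i^+}$, $h_i=\#V_i$, and $h_0=h_1+\ldots+h_m$. The productions of the variables in $V_i$ form a unary grammar. We call the remaining $h'=h-h_0$ variables \emph{outer}. If $S$ is not outer, we apply Lemmas~\ref{lem:unary} and~\ref{lem:frame} to the $1$-frame $S'\rightarrow L(S)$. So let $S$ be outer.

For an outer variable $A$, let $l_A<r_A$ be the least and the greatest index of a letter occurring in $L(A)$. (This is a variant of the borders used in~\cite{mp}.) If $A$ stands to the left of $B$ in a sentential form, then $r_A\leq l_B$. Hence a sentential form contains at most $m-1$ outer variables.

We form a frame on the outer variables by replacing every other variable with its language. Productions without outer variables on the right are applied at pairwise incomparable nodes of a tree, and these nodes occur in a common sentential form. So this is an $(m-1)$-frame. By taking unions, we merge all productions $A\rightarrow KB$ with the same $A$ and $B$, all productions $A\rightarrow BK$ with the same $A$ and $B$, and all productions $A\rightarrow K$ with the same $A$. This leaves $O(h'^3)$ productions.

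We claim that every language in the frame has a splitting of size $O(h2^{h_0/2})$. For the first two kinds this follows from Lemmas~\ref{lem:unary} and~\ref{lem:closure}. A language of the third kind is the union of a set of letters and of some products $L(B)L(C)$ with $B\in V_i$ and $C\in V_j$.

For fixed $i$, the products with $j=i$ are generated by one new variable added to $V_i$. The products with $j\neq i$ are grouped by the pair $(i,C)$ if $h_i\geq h_j$, and by the pair $(j,B)$ otherwise. A group with first entry $i$ is the product of two languages which, by Lemma~\ref{lem:unary}, have splittings of size $O(h_i2^{h_i/2})$. There are at most $2(h_0-h_i)$ such groups. By Lemma~\ref{lem:closure}, the total size is
\[
O\Big(1+\sum_i(h_0-h_i+1)\,h_i\,2^{h_i/2}\Big)=O\Big(1+\sum_ih_i2^{h_0/2}\Big)=O(h2^{h_0/2}).
\]
Now Lemma~\ref{lem:frame} gives $O(h'^3h2^{h_0/2}+h'^6)=O(h2^{h/2})$ states.
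\end{pf}

\section{Arbitrary Grammars and Word-Bounded Languages}
\label{sec:wb}

We now fix nonempty words $w_1,\ldots,w_m$ and measure grammars by their size. A word is \emph{local} if it is a factor of a word in $w_1^*\cup\ldots\cup w_m^*$. A language is local if all its words are. Most of this section is spent on proving that a local language generated by a grammar of size $s$ has a splitting of size $O(2^{s/6})$.

No polynomial factor in $s$ may be lost here. We therefore use a second parameter $g$, which measures the part of the grammar that does not consist of productions $A\rightarrow XXXX$. Our construction loses a factor $g^{O(\log g)}$, and a counting argument gains a factor $2^{\Omega(g)}$. We need three preparatory lemmas.

\medskip

The first one concerns an intermediate description of regular languages. A \emph{circuit} is a sequence of \emph{gates}. Each gate $X$ has a language $L(X)$ and a \emph{weight} $\wt X$, and it is of one of three kinds.
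\begin{itemize}
\item A \emph{basic gate} defines a single letter or $\epsilon$. Its weight is $1$.
\item An \emph{automaton gate} is an NFA, with at least one edge and no isolated states, whose edges are labeled by earlier gates. Its language is obtained by substitution. Its weight is the sum, over all edges, of the weights of their labels.
\item A \emph{power gate} $Y^F$, for an earlier gate $Y$ and a finite nonempty set $F\subseteq\mathbb N$, defines $\bigcup_{k\in F}L(Y)^k$. Its weight is $\max(1,\max F)\cdot\wt Y$.
\end{itemize}
The language and the weight of a circuit are those of its last gate. Its \emph{length} is the number of gates plus the number of edges in the automaton gates. The sets $F$ do not contribute to the length.

\begin{lem}\label{lem:circuit}
The language of a circuit of length $n$ and weight $w$ has an NFA with at most $2nw$ states and a splitting of size $O(n^3\sqrt w)$.
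\end{lem}

\begin{pf}
A power gate can be unfolded into an automaton gate of the same weight, namely a path whose final states are at the positions in $F$. An automaton gate $X$ has at most $2\wt X$ states of its own. By substitution and induction, the $i$th gate $X$ has an NFA with at most $2i\wt X$ states.

For the splitting, delete unused gates and let $t=\lceil\sqrt w\rceil$, so that all weights are at most $t^2$. A gate is \emph{light} if its weight is at most $t$, and \emph{heavy} otherwise. By the first part, we may assume that the last gate is heavy. For each light gate $Y$ we introduce a message letter $[Y]$.

A \emph{threshold gate} is a heavy power gate $Z=Y^F$ with $Y$ light. For such a gate let
\[
b=\lceil t/\wt Y\rceil,\qquad q=\lfloor\max F/b\rfloor,\qquad F_i=\set{r\mid 0\leq r<b,\ ib+r\in F}.
\]
Then $b\wt Y\leq2t$, $q\leq\wt Z/t\leq t$, and
\begin{equation}\label{eq:digits}
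L(Z)=\bigcup_{i=0}^q\ \bigcup_{r\in F_i}L(Y)^r\,\big(L(Y)^b\big)^i.
\end{equation}
We introduce three message letters $\alpha_Z,\beta_Z,\gamma_Z$.

The checker is obtained by unfolding the heavy gates, starting from the last one. An edge labeled by a light gate $Y$ receives the label $[Y]$. A threshold gate $Z$ is not unfolded, but replaced by an NFA with $2q+2$ states for $\set{\alpha_Z^i\beta_Z\gamma_Z^i\mid0\leq i\leq q}$. A heavy gate $X$ has at most $4n\wt X/t$ states of its own. Indeed, this number is at most $2n$ for an automaton gate, $2q+2$ for a threshold gate, and at most $2\wt X/t$ for a power of a heavy gate. By induction, the $i$th gate $X$, if heavy, unfolds into at most $4in\wt X/t$ states. So the checker has $O(n^2t)$ states.

The reader has a central state, which is initial and final, and the following loops through it.
\begin{itemize}
\item On $[Y]$, it reads a word of $L(Y)$.
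\item On $\alpha_Z^i\beta_Z$, where $Z=Y^F$, it counts $i\leq q$, chooses $r\in F_i$, and reads a word of $L(Y)^r$. On $\gamma_Z$, it reads a word of $L(Y)^b$. Both tasks use one chain of $b$ copies of the NFA for $Y$, which is entered at the appropriate point.
\end{itemize}
This takes $O(nt)$ states for each gate, hence $O(n^2t)$ in total. By~(\ref{eq:digits}), the pair defines the language of the circuit. There are $O(n)$ message letters, so Lemma~\ref{lem:closure} completes the proof.
\end{pf}

The second lemma is the source of the exponent. Call a variable \emph{plain} if its only production is $A\rightarrow XXXX$ for some symbol $X$. For $U\subseteq V$, let $s(U)$ be the total size of the productions of the variables in $U$, and let $g(U)$ be the same total for the variables in $U$ that are not plain. An \emph{exit path} of $U$ is a simple path in the graph of $G$ whose last vertex is outside $U$ and whose other vertices are in $U$.

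\begin{lem}\label{lem:paths}
There is an absolute constant $c$, $0<c\leq1/3$, such that in every CFG, for every $U\subseteq V$ and every symbol $X$, the number of exit paths of $U$ starting at $X$ is at most $2\Phi(U)$, where
\[
\Phi(U)=2^{s(U)/3-c\,g(U)}.
\]
\end{lem}

\begin{pf}
Let $s_A=s(\set A)$ and let $d_A\leq s_A-2$ be the outdegree of $A$. For integers $k\geq2$ we have $k-2\leq2^{k/3}$, with equality only for $k=6$, and the left-hand side grows only linearly. Hence there is a constant $c_1$, $0<c_1\leq1/12$, such that $d_A\leq2^{(1/3-c_1)s_A}$ unless $A$ has exactly one production and its right-hand side has length four.

Call a variable of this exceptional kind \emph{mixed} if it is not plain, and call all non-exceptional variables \emph{ordinary}. Let $y$ be the number of mixed variables in $U$ and $z$ the total size of the productions of the ordinary ones, so that $g(U)=6y+z$. Put $\theta_A=(1/3-c_1)s_A$ for ordinary variables and $\theta_A=s_A/3$ for the others. Then
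\[
d_A\leq2^{\theta_A},\qquad\theta_A\geq1/2,\qquad\sum_{A\in U}\theta_A=s(U)/3-c_1z.
\]

Let each $A\in U$ with $d_A>0$ choose one of its outgoing edges, uniformly and independently. For an exit path $\pi$ starting at $X$, let $\mathcal E_\pi$ be the event that all its edges are chosen, and let $o(\pi)$ be the number of variables of $U$ that are not on $\pi$. The events $\mathcal E_\pi$ are disjoint, and the number of exit paths equals
\begin{equation}\label{eq:count}
\sum_\pi\Pr[\mathcal E_\pi]\prod_{A\in U\text{ on }\pi}d_A\ \leq\ 2^{s(U)/3-c_1z}\sum_\pi\Pr[\mathcal E_\pi]\,2^{-o(\pi)/2}.
\end{equation}
If $z\geq y/2$, then $g(U)\leq13z$, and any $c\leq c_1/13$ will do.

So let $z<y/2$. From now on, only edges starting in $U$ are considered. A plain variable has one successor, and the ordinary variables have at most $z$ successors in total. Hence at least $y-z>y/2$ vertices of $U$ have only mixed predecessors, possibly none. The mixed variables have $4y$ outgoing edges, so more than $y/4$ of these vertices have indegree at most $16$. Each of the latter shares a predecessor with at most $48$ other vertices. Among them we can thus greedily select a set $W$, with $\#W\geq y/196$, whose elements have pairwise disjoint sets of predecessors.

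Call a vertex of $W$ \emph{missed} if no chosen edge enters it. A mixed variable avoids any given vertex with probability at least $1/4$. So the vertices of $W$ are missed independently, each with probability at least $4^{-16}$. Let $\kappa$ be the number of missed vertices. In the event $\mathcal E_\pi$, no missed vertex other than $X$ lies on $\pi$, so $o(\pi)\geq\kappa-1$. The last sum in~(\ref{eq:count}) is therefore at most
\[
\sqrt2\;\mathbb E\big[2^{-\kappa/2}\big]\leq\sqrt2\,(1-4^{-17})^{y/196}=\sqrt2\cdot2^{-c_2y}
\]
for an absolute constant $c_2>0$. We take $c=\min(c_1/13,c_2/6)$.
\end{pf}

Note that $\Phi(U)\geq1$ and $\Phi(U)\,\Phi(V\setminus U)=\Phi(V)$.

The third lemma is a variant of the compactification of trees in~\cite{egkl}. A node of a tree $T$ is \emph{critical} if its subtree is not simple, while the subtrees of its children are. Let $\lambda(T)$ be the number of critical nodes. Thus $\lambda(T)=0$ if and only if $T$ is simple.

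\begin{lem}\label{lem:critical}
In a CFG with $n$ variables, for each tree there is a tree $T$ with the same root label and the same multiset of productions such that $\lambda(T)\leq n$.
\end{lem}

\begin{pf}
Among the finitely many trees with the given root label and productions, let $T$ maximize the sum of the depths of all nodes. Suppose that two critical nodes $\xi,\xi'$ have the same label $B$. Neither is an ancestor of the other. Let $d\geq d'$ be their depths, and $t,t'$ the numbers of nodes in their subtrees. Exchanging the two subtrees changes the sum by $(d-d')(t'-t)$. So $t\geq t'$ if $d>d'$, and by symmetry we may assume $t\geq t'$ also if $d=d'$.

Since $\xi'$ is critical, it has a descendant labeled $B$ at some distance $\ell\geq1$, whose subtree has $t''<t'$ nodes. Cut out the part of the tree between $\xi'$ and this descendant, and insert it just above $\xi$. The sum grows by $(t'-t'')(d-d')+\ell(t-t'')>0$, a contradiction. Hence the critical nodes have distinct labels.
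\end{pf}

For the next two lemmas, let $G$ generate a local language that contains a nonempty word. We delete the useless variables, erase the variables that generate only $\epsilon$, and add a new start symbol, again called $S$, with a unit production. This increases the size by at most $3$. Now every variable generates some nonempty word, and all words it generates are local. In particular, \emph{a recursive plain variable is self-embedding.} Let $g=g(V)\geq3$. For a symbol $Y$, let $U_Y$ be the set of the variables reachable from $Y$ in $G$, including $Y$ if it is a variable.

We eliminate most of the plain variables. Starting from any symbol and following the productions of plain variables, we obtain a \emph{chain} which ends in a terminal or in a variable that is not plain. We keep all variables that are not plain. For each symbol occurring on the right-hand sides of their productions, we also keep the first recursive variable on its chain, if there is one. All other variables are eliminated by substitution. In the resulting grammar $H$, each symbol on a right-hand side has turned into a \emph{run} $Y^R$, where $Y$ is a terminal or a kept variable and $R\geq 1$. The grammar $H$ has $O(g)$ variables, productions, and runs, with at most $g$ runs in each production. The kept variables have the same languages as before.

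Paths and trees of $H$ expand to paths and trees of $G$. Each eliminated variable leads to a unique next symbol of $H$, so a repetition of the former on a path would force a repetition of the latter. Hence the expansions of simple paths and simple trees are simple.

\begin{lem}\label{lem:self}
If $A$ is a self-embedding variable of $H$, then $L(A)$ has a circuit of length $g^{O(1)}$ and weight at most $g^{O(\log g)}\Phi(U_A)$.
\end{lem}

\begin{pf}
We restrict $H$ to the $n=O(g)$ variables reachable from $A$. Each of them occurs in some run. Let $Y^R$ be a run, and let $v$ be the yield of a simple tree of $H$ with root $Y$, or $v=Y$ if $Y$ is a terminal. In $G$, the symbol from which this run arose is either the terminal $v$ itself or, by the argument just given, the root of a simple tree with yield $v^R$. The terminal leaves of this tree correspond to distinct exit paths of $U_A$. By Lemma~\ref{lem:paths},
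\begin{equation}\label{eq:run}
R\,|v|\leq2\Phi(U_A).
\end{equation}
We put $N=2g\Phi(U_A)$.

\medskip\noindent\emph{The words of $L(A)$ are determined by their lengths.}
Let $A\genera xAy$ with $x,y\in\Sigma^+$, and let $u$ be the primitive root of $x$. Take $v\in L(A)$ and $k\geq|u|+\max_i|w_i|$. The word $x^kvy^k$ is local, so it has period $|w_i|$ for some $i$. By the theorem of Fine and Wilf~\cite{fw}, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. Applied to $x^k$, this shows that $|u|$ divides $|w_i|$. Hence $x^kvy^k$, and therefore $vy^k$, is a prefix of $u^\omega$. The first $|u|$ letters of $y^k$ are then the rotation of $u$ by $|v|$ positions. The rotations of a primitive word are distinct, so $|v|$ modulo $|u|$ does not depend on $v$.

It follows that, for each variable $B$, the lengths of all words in $L(B)$ are congruent modulo $|u|$. Let $\mu(\alpha)$ be the least length of a terminal word derivable from $\alpha$. The \emph{excess} of a production $p:B\rightarrow\alpha$ is the nonnegative integer
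\[
e(p)=(\mu(\alpha)-\mu(B))/|u|.
\]
The excess $e(T)$ of a tree is the sum of the excesses of its productions. A tree $T$ with root $B$ has a yield of length $\mu(B)+e(T)|u|$. So, if $z_A$ is the shortest word of $L(A)$, then
\begin{equation}\label{eq:excess}
L(A)=\set{u^{e(T)}\mid T\text{ is a tree with root }A}\cdot z_A.
\end{equation}

\medskip\noindent\emph{Gates for $z_A$ and $u$.}
For each variable $B$, take a tree with the fewest nodes among those with root $B$ and a yield of length $\mu(B)$, and select the production at its root. The selected productions form an acyclic grammar. From $B$ they derive, by a simple tree, a word $z_B$ of length $\mu(B)$. We put $z_a=a$ for terminals and extend the notation to strings by concatenation. With one power gate for each run and one product for each variable, omitting empty factors, we obtain for each nonempty $z_B$ a gate of weight $|z_B|$. By~(\ref{eq:run}), $|z_A|\leq N$, and $|z_\alpha|\leq N$ for every right-hand side $\alpha$. In particular, $e(p)|u|\leq N$ for all $p$.

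Since $L(A)$ is infinite, some production $B\rightarrow\alpha$ has positive excess. Then $z_\alpha$ is a factor of $u^\omega$ of length at least $|u|$. Hence $|u|\leq N$, and $u$ is a product of at most two nonempty factors of $z_\alpha$. Each such factor is a product of $O(g)$ nonempty words of the form $z_Y^k$. To see this, follow the two paths leading to its first and last letter in the derivation of $z_\alpha$. Each of them meets a selected production at most once, and the subtrees between them form runs or parts of runs. We thus get a gate for $u$ of weight $|u|$, which we also denote by $u$. The length used so far is $O(g)$.

\medskip\noindent\emph{Gates for the excesses.}
Let $J=\lfloor\log_2n\rfloor+1$, so that $n<2^J\leq2n$. For all variables $B$ and $0\leq j\leq J$, we construct a gate $Z_{B,j}$ such that
\begin{equation}\label{eq:levels}
\set{u^{e(T)}\mid\lambda(T)<2^j}\ \subseteq\ L(Z_{B,j})\ \subseteq\ \set{u^{e(T)}\mid T\text{ arbitrary}},
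\end{equation}
where $T$ ranges over the trees of $H$ with root $B$.

Let $E_B$ be the set of the excesses of the simple trees with root $B$, and put $Z_{B,0}=u^{E_B}$. For $j\geq1$, a variable $Y$, and $R\geq0$, let
\[
K_j(Y,R)=\bigcup_{0\leq k\leq\min(R,2n)}L(Z_{Y,j-1})^k\;L\big(u^{(R-k)*E_Y}\big),
\]
where $r*E$ is the set of all sums of $r$ elements of $E$, with repetitions allowed, and $0*E=\set0$. This language accounts for $R$ subtrees with root $Y$, of which $R-k$ are required to be simple. For a terminal $Y$, let $K_j(Y,R)=\set\epsilon$.

The automaton gate $Z_{B,j}$ has a state for each variable, with $B$ initial, and a separate final state. For each production $p:D\rightarrow Y_1^{R_1}\cdots Y_r^{R_r}$, we connect $D$ to the final state by a subautomaton, with new inner states, for
\[
u^{e(p)}\,K_j(Y_1,R_1)\cdots K_j(Y_r,R_r).
\]
For each $i$ such that $Y_i$ is a variable, we also connect $D$ to $Y_i$ in the same way, with $R_i-1$ in place of $R_i$.

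An accepting path of this automaton describes a downward path in a tree together with the subtrees hanging from it. This gives the second inclusion in~(\ref{eq:levels}). For the first one, let $\lambda(T)<2^j$. At each node, at most one child has $2^{j-1}$ or more critical nodes in its subtree. Starting at the root, follow such children as long as possible. The subtrees hanging from this path have fewer than $2^{j-1}$ critical nodes each, and fewer than $2n$ of them are not simple. By induction, $u^{e(T)}\in L(Z_{B,j})$.

For $j\geq1$, the gate $Z_{B,j}$ has $g^{O(1)}$ edges. Each is labeled by a gate $Z_{Y,j-1}$ or by a power gate $u^F$. By~(\ref{eq:run}) and the bounds on $|u|$ and $e(p)|u|$, all these power gates, and the gates $Z_{Y,0}$, have weight at most $N$. Hence $\wt{Z_{A,J}}\leq g^{O(J)}N$, and the total length is $g^{O(1)}$. Finally, the excess of a tree depends only on its multiset of productions. So Lemma~\ref{lem:critical}, (\ref{eq:excess}), and~(\ref{eq:levels}) give $L(A)=L(Z_{A,J})\,z_A$.
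\end{pf}

\begin{lem}\label{lem:local}
The language $L(G)$ has a circuit of length $g^{O(1)}$ and weight at most $g^{O(\log g)}\Phi(V)$.
\end{lem}

\begin{pf}
We construct a gate $X_Y$ for each symbol $Y$ of $H$, treating the components from the bottom up. Terminals are basic gates, and self-embedding variables are covered by Lemma~\ref{lem:self}.

Let $\mathcal C$ be any other component, and consider the occurrences of variables of $\mathcal C$ on the right-hand sides of its productions. If one of them were not in the first position and one were not in the last position, then $\mathcal C$ would be self-embedding, because every symbol generates a nonempty word. So the productions of $\mathcal C$ form a right-linear or a left-linear grammar over the symbols outside $\mathcal C$. For each $A\in\mathcal C$, the usual conversion into an NFA gives an automaton gate $X_A$. It has one edge labeled $X_Y^{\set R}$ for each run $Y^R$ with $Y\notin\mathcal C$, and one $\epsilon$-edge for each production without such a run. The total length is $g^{O(1)}$, and
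\[
\wt{X_A}\leq g+\sum\wt{X_Y},
\]
where the sum has one term for each edge of the graph of $H$ leading from $\mathcal C$ to a symbol $Y\notin\mathcal C$.

We unroll this inequality, starting from $S$. A \emph{descent to $Y$} is a sequence of edges of $H$ in which the first edge leaves the component of $S$, each further edge leaves the component entered by the previous one, none of the components that are left is self-embedding, and the last edge ends in $Y$. The empty sequence is the descent to $S$. Let $D(Y)$ be the number of descents to $Y$. Each of them contributes $\wt{X_Y}$ if $Y$ is self-embedding, and at most $g$ otherwise. Thus
\[
\wt{X_S}\leq g^{O(\log g)}\sum_YD(Y)\,\Phi(U_Y).
\]

By inserting simple paths inside the components, a descent to $Y$ extends to a simple path of $H$ and then expands to a simple path of $G$. Distinct descents give distinct paths. We claim that these are exit paths of $V\setminus U_Y$. A vertex on the path which is reachable from $Y$ lies in the component of $Y$. This is not the case for the kept variables preceding $Y$. Moreover, these variables are not self-embedding, so they are not plain. By the choice of the kept variables, the eliminated variables on the path are then not recursive, and they cannot lie in the component of $Y$ either. This proves the claim.

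By Lemma~\ref{lem:paths}, $D(Y)\,\Phi(U_Y)\leq2\Phi(V\setminus U_Y)\,\Phi(U_Y)=2\Phi(V)$. Since $H$ contains $O(g)$ symbols, the lemma follows.
\end{pf}

\begin{cor}\label{cor:local}
A local language generated by a CFG of size $s$ has an NFA with $O(2^{s/3})$ states and a splitting of size $O(2^{s/6})$.
\end{cor}

\begin{pf}
Subsets of $\set\epsilon$ are trivial. Otherwise $\Phi(V)\leq2^{(s+3)/3-cg}$, so Lemmas~\ref{lem:local} and~\ref{lem:circuit} give the bounds
\[
g^{O(\log g)}\,2^{-cg}\cdot2^{s/3}\qquad\text{and}\qquad g^{O(\log g)}\,2^{-cg/2}\cdot2^{s/6}.
\]
The factors depending on $g$ are bounded by an absolute constant.
\end{pf}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $G$ be a CFG with $\symb(G)=s$ generating a subset of $w_1^*\ldots w_m^*$.
\begin{enumerate}
\item If $m\geq2$, then $L(G)$ is accepted by an $(m-1)$-turn PDA with $O(2^{s/6})$ states and four stack symbols.
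\item If $m=1$, then $L(G)$ is accepted by an NFA with $O(2^{s/3})$ states.
\end{enumerate}
The constants are independent of $m$, of $w_1,\ldots,w_m$, and of the alphabet.
\end{thm}

\begin{pf}
For $m=1$ the language is local, and Corollary~\ref{cor:local} applies. Let $m\geq2$. If $L(G)$ is local, we apply Corollary~\ref{cor:local} and Lemma~\ref{lem:frame} to the $1$-frame $S'\rightarrow L(G)$.

Otherwise, call a variable $A$ \emph{outer} if $L(A)$ is not local. Suppose that a sentential form contains $k$ occurrences of outer variables. Derive from each of them a word that is not local, and complete the derivation to a word $w_1^{k_1}\ldots w_m^{k_m}$. Each of these $k$ disjoint factors contains in its interior one of the $m-1$ boundaries between the blocks $w_i^{k_i}$. Hence $k\leq m-1$. As in Theorem~\ref{thm:cnf}, replacing the other variables by their languages gives an $(m-1)$-frame for $L(G)$.

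Let $s_1$ be the total size of the productions of the outer variables. Factors of local words are local, so the remaining productions contain no outer variable. They form a grammar of size $s-s_1$. Each language in the frame is a product of at most $s_1$ factors, which are letters or local languages generated by this grammar. By Corollary~\ref{cor:local} and Lemma~\ref{lem:closure}, it has a splitting of size $O(s_12^{(s-s_1)/6})$. The frame contains at most $s_1$ occurrences of languages. So Lemma~\ref{lem:frame} gives $O(s_1^2\,2^{(s-s_1)/6})=O(2^{s/6})$ states.
\end{pf}

\section{Lower Bounds}
\label{sec:lower}

The number of turns in Theorems~\ref{thm:cnf} and~\ref{thm:main} cannot be reduced, since some context-free subsets of $a_1^*\ldots a_m^*$ require $m-1$ turns~\cite{mp}. Here we deal with the size. Our witnesses are unary, so they serve for every $m$. The bounds rest on a pumping argument whose outcome does not depend on the number of turns.

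\begin{lem}\label{lem:lower}
Let $L\subseteq a^*$ be infinite, and let the lengths of all its words be congruent modulo $N$. Then every NFA for $L$ has at least $N$ states, and every finite-turn PDA for $L$ has size at least $\sqrt N$.
\end{lem}

\begin{pf}
In an NFA without $\epsilon$-moves, a long accepting path contains a simple cycle, whose length must be a multiple of $N$. This proves the first claim.

Consider a $k$-turn PDA for $L$ and let $D=(\#Q)^2\cdot\#\Gamma$. A segment of a computation is \emph{balanced} if it starts and ends at the same stack height and never goes below that height. Its \emph{type} consists of its first state, its last state, and the symbol initially on top of the stack. Replacing a balanced segment by another one of the same type preserves acceptance.

An accepting computation is balanced, and we decompose it as follows. If a nonempty balanced segment begins or ends with a move that leaves the stack unchanged, we strip off one such move. Otherwise it begins with a push and ends with a pop. If these two match, we strip off both. If not, we cut the segment at its first return to the initial height, obtaining two balanced segments which contain a turn each. In a computation with at most $k$ turns there are at most $k$ cuts. So the stripping steps form at most $2k+1$ sequences of nested segments, and each step removes at most one input letter.

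Take a word of $L$ of length at least $(2k+1)D$. One of the sequences removes at least $D$ letters. It therefore contains $D+1$ nested segments whose input lengths are consecutive integers. Two of them have the same type. Replacing the outer one by the inner one shortens the accepted word by at least $1$ and at most $D$ letters. Hence $N\leq D\leq(\#Q\cdot\#\Gamma)^2$.
\end{pf}

\begin{thm}\label{thm:lowersymb}
For each $s\geq7$ there is a unary CFG of size at most $s$ such that every equivalent finite-turn PDA has size at least $2^{s/6}/4$, and every equivalent NFA has at least $2^{s/3}/16$ states.
\end{thm}

\begin{pf}
Let $j=\lfloor(s-7)/6\rfloor\geq s/6-2$. Writing $A_0$ for the letter $a$, take the productions
\[
S\rightarrow SS\mid A_j,\qquad A_i\rightarrow A_{i-1}A_{i-1}A_{i-1}A_{i-1}\quad(1\leq i\leq j).
\]
This grammar has size $6j+7$ and generates $(a^{4^j})^+$. Apply Lemma~\ref{lem:lower} with $N=4^j$.
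\end{pf}

Together with Theorem~\ref{thm:main}, this gives:

\begin{cor}
For all $m\geq1$ and $k\geq\max(1,m-1)$, the worst-case cost of converting a CFG of size $s$ generating a subset of some $w_1^*\ldots w_m^*$ into a $k$-turn PDA is $\Theta(2^{s/6})$, uniformly in $m$ and $k$. For $m=1$, the cost of converting it into an NFA is $\Theta(2^{s/3})$.
\end{cor}

Finally, we return to Chomsky normal form. The witness used in~\cite{psw,egkl} is a chain of doubling productions. We close this chain into a cycle.

\begin{thm}\label{thm:lowercnf}
For each $h\geq1$ there are unary grammars $G_h$ and $G'_h$ in Chomsky normal form, with $h$ variables each, such that:
\begin{enumerate}
\item every finite-turn PDA for $L(G_h)$ has size at least $\sqrt{2^h-1}$;
\item every NFA for $L(G'_h)$ has at least $2^h$ states.
\end{enumerate}
\end{thm}

\begin{pf}
Let $N=2^h$. The grammar $G_h$ has the start symbol $A_1$ and the productions
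\[
A_1\rightarrow a\mid A_hA_h,\qquad A_i\rightarrow A_{i-1}A_{i-1}\quad(2\leq i\leq h).
\]
Give $a$ the value $1$ and $A_i$ the value $2^{i-1}$. The production $A_1\rightarrow A_hA_h$ increases the total value of a sentential form by $N-1$, and the others preserve it. So $L(G_h)$ is an infinite language whose lengths are congruent to $1$ modulo $N-1$. Lemma~\ref{lem:lower} gives~(1).

For $h=1$ we take $G'_1=G_1$, since $a^+$ needs two states. For $h\geq2$, we obtain $G'_h$ by adding the production $A_2\rightarrow A_hA_h$, which increases the value by $N-2$. Every derivation other than $A_1\Rightarrow a$ begins with $A_1\Rightarrow A_hA_h$. Hence the three shortest words of $L(G'_h)$ have the lengths $1$, $N$, and $2N-2$.

Suppose that an NFA without $\epsilon$-moves accepts this language with fewer than $N$ states. Let $q_0,\ldots,q_N$ be an accepting path for $a^N$. If $q_i=q_j$ with $i<j$, then $a^{N-(j-i)}$ is accepted, so $j-i=N-1$. Both $q_0,\ldots,q_{N-1}$ and $q_1,\ldots,q_N$ contain a repetition, whence $q_0=q_{N-1}$ and $q_1=q_N$. Thus $q_0,\ldots,q_{N-2}$ are all the states, they form a cycle, and $q_1$ is the only final state.

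Since $2N-2\not\equiv1\pmod{N-1}$, there must be a transition from some $q_i$ to some $q_j$ with $0\leq i,j\leq N-2$ and $j\not\equiv i+1\pmod{N-1}$. Follow the cycle from $q_0$ to $q_i$, take this transition, and follow the cycle to $q_1$. The word so accepted has length at most $2N-3$, and this length is not congruent to $1$ modulo $N-1$. So it is neither $1$ nor $N$, a contradiction.
\end{pf}

From Theorems~\ref{thm:parikh} and~\ref{thm:lowercnf} we obtain:

\begin{cor}
For grammars in Chomsky normal form with $h$ variables, exactly $2^h$ states are needed in the worst case by a Parikh equivalent NFA. The same holds for equivalent NFAs in the unary case.
\end{cor}

\section{Conclusion}

We have determined, up to a constant factor, the cost of simulating context-free grammars for bounded languages by finite-turn PDAs. It is $\Theta(2^{s/6})$ for grammars of size $s$. The bounding words have no influence on it, it is attained with $m-1$ turns when $m\geq2$, and no finite number of further turns reduces it. We have also found the exact number $2^h$ of states needed in Parikh's theorem for grammars in Chomsky normal form.

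Some questions remain. If grammars in Chomsky normal form are measured by their number of variables, a factor $h$ separates Theorems~\ref{thm:cnf} and~\ref{thm:lowercnf}. It comes from the register in Lemma~\ref{lem:unary}, and we do not know whether it can be avoided. The constant that our proof gives in Theorem~\ref{thm:main} is very large, and we have not tried to optimize it. Finally, the size of a PDA has been measured here, as in~\cite{mp}, by its states and stack symbols. The readers of Lemma~\ref{lem:circuit} may have many more transitions than states, so the exact cost in terms of transitions is not settled by our construction.

\end{document}
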